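\documentclass[a4paper,11pt]{article}

\usepackage[margin=1in,includefoot]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,mathtools,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\title{A Short Proof of the Classification of Intersection Graphs of Homothets or Similarities of Smooth Convex Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclarePairedDelimiter{\set}{\{}{\}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\simi}{sim}

\newcommand{\setR}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\Ghom}{G^{\mathrm{hom}}}
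\newcommand{\Gsim}{G^{\mathrm{sim}}}
\newcommand{\origin}{\mathbf{0}}

\let\leq\leqslant
\let\geq\geqslant
\let\epsilon\varepsilon

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\begin{document}

\maketitle

\begin{abstract}
Abrahamsen and Walczak proved that a smooth convex disk in the plane is determined up to affine equivalence by the intersection graphs of its homothets, and up to similarity and reflection by the intersection graphs of its similar copies.
We give a short, self-contained proof of both results at once.
It shows that any inclusion between two such graph classes is induced by a single affine map of the plane.
As a by-product, the only proper inclusion between classes of intersection graphs of similar copies is the one between circular disks and non-circular ellipses.
\end{abstract}

\section{Introduction}

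Many results on disk graphs extend to intersection graphs of copies of an arbitrary convex shape; see~\cite{bonnet,kim} for examples concerning cliques and colorings.
This raises the question of whether a change of the shape really changes the class of graphs, which belongs to the wider study of inclusions between classes of geometric intersection graphs~\cite{cabello}.

A \emph{convex disk} is a compact convex subset of $\setR^2$ that has interior points.
It is \emph{smooth} if only one supporting line, called the \emph{tangent}, passes through each point of its boundary.
For a convex disk $A$, the sets $rA+z$ with $r>0$ and $z\in\setR^2$ are the \emph{homothets} of $A$, and their rotated copies are the \emph{similarities} of $A$.
They form the families $\hom A$ and $\simi A$, respectively.
We write $G(\calF)$ for the class of finite intersection graphs of members of a family $\calF$, and we put $\Ghom(A)=G(\hom A)$ and $\Gsim(A)=G(\simi A)$.

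For translates, the question was studied by Aamand, Abrahamsen, Knudsen, and Rasmussen~\cite{aamand}.
For homothets and similarities of smooth disks, Abrahamsen and Walczak~\cite{AW} answered it as follows.

\begin{theorem}[\cite{AW}]\label{thm:hom}
For smooth convex disks $A$ and $B$, each of the three relations $\Ghom(A)=\Ghom(B)$, $\Ghom(A)\subseteq\Ghom(B)$, and $\Ghom(B)\subseteq\Ghom(A)$ holds if and only if $B$ is the image of $A$ under an invertible affine map.
\end{theorem}

\begin{theorem}[\cite{AW}]\label{thm:sim}
Smooth convex disks $A$ and $B$ satisfy $\Gsim(A)=\Gsim(B)$ if and only if $B$ is a similarity of $A$ or of a mirror image of $A$.
\end{theorem}

Their proof, the only one we know of, builds graphs whose realizations must approximate a grid, and it reads the shape of a disk off the cells that the disk meets.
It takes a hierarchy of gadgets to force the grid, two successive limits, and separate estimates for the two theorems.
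For similarities, it also takes an asymptotic invariant of chains of disks, the stretch, to make the grid square.
We avoid all of this, and derive both theorems in a few lines from the following statement.

\begin{theorem}\label{thm:affine}
Let $A$ and $B$ be smooth convex disks, let $\calA\in\set{\hom A,\,\simi A}$, and let $\calB\in\set{\hom B,\,\simi B}$.
Then $G(\calA)\subseteq G(\calB)$ if and only if there is an invertible affine map $f$ such that $f(X)\in\calB$ for every $X\in\calA$.
\end{theorem}

The ``if'' part is clear, since a bijection of the plane preserves intersections.
The proof also applies unchanged when homothets may have negative ratios or similarities may be reflected, so it covers these variants of Theorems \ref{thm:hom} and~\ref{thm:sim} too.

It is observed in~\cite{AW} that $\Gsim(A)$ is properly contained in $\Gsim(B)$ when $A$ is a circular disk and $B$ is a non-circular ellipse.
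Theorem~\ref{thm:affine} implies that there is no other example.

\begin{theorem}\label{thm:nested}
If smooth convex disks $A$ and $B$ satisfy $\Gsim(A)\subsetneq\Gsim(B)$, then $A$ is a circular disk and $B$ is a non-circular filled ellipse.
\end{theorem}

\subsection*{Outline of the Paper}

Suppose that $G(\calA)\subseteq G(\calB)$.
We represent any finite collection of points, members of $\calA$, and half-planes by members of $\calB$, so that points become much smaller than the sets containing them, and disks become much smaller than the half-planes meeting them.
Both properties come from the pigeonhole principle (Section~\ref{sec:basic}).
We then take one limit over all finite collections (Section~\ref{sec:main}).
In the limit, points become points and half-planes become half-planes.
The resulting map of the plane sends parallel lines into parallel lines, which forces it to be affine.
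Section~\ref{sec:classify} deduces Theorems \ref{thm:hom}, \ref{thm:sim}, and~\ref{thm:nested}.

Several ingredients come from~\cite{AW}.
Our Lemmas \ref{lem:limit}, \ref{lem:packing}, and~\ref{lem:overlap} are versions of their Lemmas 4--8, and we prove them here in full.
The ideas of forcing contact by many disjoint common neighbors and of trapping a disk between two half-planes are also theirs.
Earlier, McDiarmid and M\"uller~\cite{MM} encoded line arrangements in disk graphs, using two disks for each line and a gadget for each point.
The parallelogram argument in Claim~\ref{claim:affine} is classical, familiar from the fundamental theorem of affine geometry.
The simplification is due to two changes.
First, we take the limit of all points, disks, and half-planes simultaneously.
Second, we do not force half-planes to be large in every realization: we only show that they are large in some translated copy of the configuration (Lemma~\ref{lem:strong}).

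\section{Preliminaries}\label{sec:prelim}

Until the end of Section~\ref{sec:main}, we fix $A$, $B$, $\calA$, and $\calB$ as in Theorem~\ref{thm:affine} and assume that $G(\calA)\subseteq G(\calB)$.
We scale $B$ to diameter $1$.
Thus $\calB$ consists of the sets $rR(B)+z$ with $r>0$, $z\in\setR^2$, and $R\in\Gamma$, where $\Gamma$ is a compact group of linear isometries.

Half-planes are closed unless stated otherwise, and every line is parallel to itself.
A \emph{region} is a member of $\calA$ or a half-plane.
Two sets \emph{overlap} if their interiors intersect.
Smoothness is used only through the following fact.
\begin{itemize}
\item[(S)] Let $X$ be a smooth convex disk or a half-plane, and let $p\in X$.
The cone
\[\set{p+t(y-p)\colon y\in\inter X,\ t>0}\]
is the whole plane if $p\in\inter X$.
Otherwise, it is an open half-plane bounded by the tangent to $X$ at $p$.
\end{itemize}
Indeed, for $p\in\partial X$ the cone is an open angle of size at most $\pi$, and the sides of a smaller angle would span two different supporting lines at $p$.

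\section{Convergence and Limits}\label{sec:limits}

In place of subsequences, we use limits along an ultrafilter on an index set $I$.
A statement holds for \emph{almost all} $i\in I$ if the set of indices satisfying it belongs to the ultrafilter.
Every family $(x^i)_{i\in I}$ in a compact metric space, such as $B$, $\Gamma$, or $[0,\infty]$, has a unique limit, and limits obey the usual rules.
The \emph{limit} of a family $(X^i)_{i\in I}$ of members of $\calB$ is the set
\[X^\star=\set{x\in\setR^2\colon\lim\dist(x,X^i)=0}.\]
Equivalently, $X^\star$ consists of the limits in $\setR^2$ of families of points $x^i\in X^i$.
It is closed and convex, and it may be empty.

\begin{lemma}\label{lem:limit}
Let $(X^i)_{i\in I}$ and $(Y^i)_{i\in I}$ be families of members of $\calB$, and let $d=\lim\diam X^i$.
\begin{enumerate}
\item If $X^i\cap Y^i=\emptyset$ for almost all $i$, then $X^\star\cap\inter Y^\star=\emptyset$.
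\item If $X^\star\neq\emptyset$, then $X^\star$ is a single point when $d=0$, a member of $\calB$ when $0<d<\infty$, and a half-plane or the whole plane when $d=\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first statement, choose unit vectors $u^i$ with $\langle u^i,x\rangle\leq\langle u^i,y\rangle$ for all $x\in X^i$ and $y\in Y^i$.
Their limit $u$ satisfies $\langle u,x\rangle\leq\langle u,y\rangle$ for all $x\in X^\star$ and $y\in Y^\star$, which excludes $x\in\inter Y^\star$.

For the second, choose points $x^i\in X^i$ with a limit $x\in\setR^2$, and write $X^i=x^i+d^iR^i(B-b^i)$, where $d^i=\diam X^i$, $R^i\in\Gamma$, and $b^i\in B$.
Let $R=\lim R^i$ and $b=\lim b^i$.
If $d<\infty$, then $X^\star=x+dR(B-b)$.
Suppose that $d=\infty$, and let $y\in B$ and $t>0$.
By convexity, $x^i+tR^i(y-b^i)\in X^i$ whenever $d^i\geq t$, so $x+tR(y-b)\in X^\star$.
By~(S), $X^\star$ contains an open half-plane.
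Being closed and convex, it is a half-plane or the whole plane.
\end{proof}

\section{Basic Configurations}\label{sec:basic}

\begin{lemma}\label{lem:packing}
For every $\epsilon\in(0,1]$, there is a positive integer $N=N(\epsilon)$ with the following property.
If $U\in\calB$, then among any pairwise disjoint members of $\calB$ at distance at most $\diam U$ from $U$, at most $N$ have diameter greater than $\epsilon\diam U$.
\end{lemma}

\begin{proof}
We may assume that $\diam U=1$.
Shrink each of the disks of diameter greater than $\epsilon$ towards its point nearest to $U$, until its diameter is $\epsilon$.
The resulting disks are pairwise disjoint, have area $\epsilon^2\area B$ each, and lie in a circle of radius $3$ centered at a point of $U$.
Hence there are at most $9\pi/(\epsilon^2\area B)$ of them.
\end{proof}

\begin{lemma}\label{lem:overlap}
\leavevmode
\begin{enumerate}
\item For every region $X$ and every finite set $S\subset\inter X$, there is $X'\in\calA$ with $S\subset\inter X'$ and $X'\subset\inter X$.
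\item For every finite family $\calF$ of regions, there is a map $\mu\colon\calF\to\calB$ such that $\mu(X)$ intersects $\mu(Y)$ if and only if $X$ overlaps $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $X\in\calA$, obtain $X'$ by shrinking $X$ slightly towards an interior point.
If $X$ is a half-plane, take a translate of $A$ that lies in $X$ and contains a point $p\in\partial X$.
By~(S), a large enough dilate of it about $p$ contains $S$ in its interior.
This dilate lies in $X$, and we shrink it slightly as before.

For the second statement, mark a common interior point for each overlapping pair in $\calF$.
Replace each $X\in\calF$ by a disk $X'\in\calA$ that lies in $\inter X$ and contains all marked points of $\inter X$.
There are infinitely many choices for $X'$, so we can keep these disks distinct.
Now $X'$ intersects $Y'$ if and only if $X$ overlaps $Y$, and the assumption $G(\calA)\subseteq G(\calB)$ provides $\mu$.
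\end{proof}

A \emph{configuration} is a finite set $\calC$ of points and regions.
For $\epsilon\in(0,1]$, an \emph{$\epsilon$-model} of $\calC$ is a map $\mu\colon\calC\to\calB$ with the following two properties.
\begin{itemize}
\item[(M1)] If regions $X,Y\in\calC$ do not overlap, then $\mu(X)\cap\mu(Y)=\emptyset$.
\item[(M2)] If a point $p\in\calC$ lies in a region $X\in\calC$, then $\mu(p)\cap\mu(X)\neq\emptyset$ and $\diam\mu(p)\leq\epsilon\diam\mu(X)$.
\end{itemize}
The model is \emph{strong} if it also has the following property.
\begin{itemize}
\item[(M3)] If a disk $X\in\calC$ and a half-plane $H\in\calC$ contain a common point of $\calC$, then $\diam\mu(X)\leq\epsilon\diam\mu(H)$.
\end{itemize}
Note that boundary points are allowed in (M2) and (M3).

\begin{lemma}\label{lem:model}
Every configuration has an $\epsilon$-model, for every $\epsilon\in(0,1]$.
\end{lemma}

\begin{proof}
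Let $k$ be the number of regions in the configuration $\calC$, and let $N=N(\epsilon)$.
For each point $p\in\calC$, choose a half-plane whose boundary passes through $p$ and is not tangent at $p$ to any region of $\calC$.
By~(S), it overlaps every region of $\calC$ that contains $p$.
By Lemma~\ref{lem:overlap}~(1), so does some disk $D\in\calA$ in its interior.
Since $p\notin D$, for small enough $\delta\in(0,1)$ the disks
\[D_{p,j}=p+\delta^j(D-p),\qquad j=0,\ldots,kN,\]
are pairwise disjoint.
By convexity, each of them still overlaps every region of $\calC$ that contains $p$.

Apply Lemma~\ref{lem:overlap}~(2) to the regions of $\calC$ together with all the disks $D_{p,j}$.
The resulting map $\mu$ satisfies (M1).
Fix $p$.
For each region $X\in\calC$ containing $p$, the pairwise disjoint disks $\mu(D_{p,j})$ all intersect $\mu(X)$, so by Lemma~\ref{lem:packing}, at most $N$ of them have diameter greater than $\epsilon\diam\mu(X)$.
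Thus at most $kN$ of the $kN+1$ indices $j$ fail for some $X$.
Setting $\mu(p)=\mu(D_{p,j})$ for a remaining index $j$ gives (M2).
\end{proof}

The next lemma exploits the fact that sliding a configuration along the boundary of a half-plane moves the disks but not the half-plane.

\begin{lemma}\label{lem:strong}
Every configuration has a strong $\epsilon$-model, for every $\epsilon\in(0,1]$.
\end{lemma}

\begin{proof}
Let $(X_1,H_1),\ldots,(X_k,H_k)$ be the pairs in the configuration $\calC$ to which (M3) applies.
Choose vectors $v_j$ parallel to $\partial H_j$ with $\norm{v_j}>\diam X_j$.
Let $N=N(\epsilon)$ and $n=kN+1$.
For $a\in\set{1,\ldots,n}^k$, put $v(a)=a_1v_1+\cdots+a_kv_k$.
By Lemma~\ref{lem:model}, the union of all the translated configurations $\calC+v(a)$ has an $\epsilon$-model $\mu$.
Call $a$ \emph{bad for $j$} if
\[\diam\mu(X_j+v(a))>\epsilon\diam\mu(H_j+v(a)).\]

Fix $j$ and all coordinates of $a$ except $a_j$.
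As $a_j$ varies, the half-plane $H=H_j+v(a)$ stays the same, while the disks $X_j+v(a)$ are pairwise disjoint.
Their images under $\mu$ are pairwise disjoint by (M1).
Each of these disks shares a point of $\calC+v(a)$ with $H$, so by (M2), its image is at distance at most $\diam\mu(H)$ from $\mu(H)$.
By Lemma~\ref{lem:packing}, at most $N$ values of $a_j$ make $a$ bad for $j$.

Altogether, at most $kNn^{k-1}<n^k$ tuples are bad for some $j$.
For any other tuple $a$, the map $X\mapsto\mu(X+v(a))$ is a strong $\epsilon$-model of $\calC$.
\end{proof}

\section{Main Construction}\label{sec:main}

We now prove the ``only if'' part of Theorem~\ref{thm:affine}.
Let $I$ be the set of all configurations that have $A$ as an element.
For each $\calC\in I$, choose a strong $(1/\abs{\calC})$-model $\mu^\calC$ of $\calC$.
Scale and translate it so that $\mu^\calC(A)$ has diameter $1$ and contains the origin $\origin$.

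The sets $\set{\calC\in I\colon\calC\supseteq\calC_0}$, for $\calC_0\in I$, have the finite intersection property, so some ultrafilter on $I$ contains them all.
With respect to it, every point or region $X$ is an element of almost all $\calC$, and $\lim 1/\abs{\calC}=0$.
Let $X^\star$ be the limit of the disks $\mu^\calC(X)$, and let $d(X)$ be the limit of their diameters.
By (M1) and Lemma~\ref{lem:limit}~(1),
\begin{equation}\label{eq:sep}
X^\star\cap\inter Y^\star=\emptyset\qquad\text{for any two non-overlapping regions $X$ and $Y$.}
\end{equation}
Call a disk $X\in\calA$ \emph{good} if $X^\star\neq\emptyset$ and $0<d(X)<\infty$.
In that case $X^\star\in\calB$, by Lemma~\ref{lem:limit}~(2).
The normalization makes $A$ good.

\begin{claim}\label{claim:point}
Let $p$ be a point of a disk $X\in\calA$ with $X^\star\neq\emptyset$ and $d(X)<\infty$.
Then $p^\star$ consists of a single point $f(p)$, and $f(p)\in Y^\star$ for every region $Y$ containing $p$.
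\end{claim}

\begin{proof}
Almost all the disks $\mu^\calC(X)$ lie in one bounded set.
By (M2), the same holds for the disks $\mu^\calC(p)$, and their diameters tend to $0$.
So $p^\star$ is a single point.
It lies in $Y^\star$ because $\mu^\calC(p)$ intersects $\mu^\calC(Y)$ for almost all $\calC$, again by (M2).
\end{proof}

\begin{claim}\label{claim:line}
Let $X$ be a good disk.
\begin{enumerate}
\item If a line $\ell$ meets $X$ and bounds the half-planes $H$ and $K$, then $H^\star$ and $K^\star$ are the two half-planes bounded by some line $\ell^\star$.
\item If two parallel tangents of $X$ bound disjoint half-planes $H_1$ and $H_2$, then $H_1^\star$ and $H_2^\star$ are disjoint half-planes.
\end{enumerate}
\end{claim}

\begin{proof}
Let $p\in\ell\cap X$.
Since $d(X)>0$, (M3) gives $d(H)=d(K)=\infty$.
By Claim~\ref{claim:point}, $f(p)\in H^\star\cap K^\star$.
By Lemma~\ref{lem:limit}~(2), each of $H^\star$ and $K^\star$ is a half-plane or the whole plane.
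They do not overlap, by~\eqref{eq:sep}, and they have a common point, so they are the two sides of a line.

In particular, $H_1^\star$ and $H_2^\star$ are half-planes.
By~\eqref{eq:sep}, no two of $H_1^\star$, $H_2^\star$, and $X^\star$ overlap.
If $H_1^\star$ and $H_2^\star$ had a common point, they would cover the plane, and one of them would overlap the disk $X^\star$.
\end{proof}

\begin{claim}\label{claim:good}
Every translate of $A$ is good.
\end{claim}

\begin{proof}
It suffices to show that if $X$ is good and a translate $Y=X+v$ with $v\neq\origin$ intersects $X$, then $Y$ is good.
The two tangents of $X$ parallel to $v$ are also tangents of $Y$.
Let $H_1$ and $H_2$ be the disjoint half-planes that they bound.
By Claim~\ref{claim:point} applied to a point of $X\cap Y$, the set $Y^\star$ is non-empty.
By~\eqref{eq:sep}, it lies in the closed strip between the disjoint half-planes $H_1^\star$ and $H_2^\star$, so $d(Y)<\infty$ by Lemma~\ref{lem:limit}~(2).
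Claim~\ref{claim:point} therefore applies to the points of $Y\cap H_1$ and $Y\cap H_2$, and it shows that $Y^\star$ meets both $H_1^\star$ and $H_2^\star$.
Hence $Y^\star$ is not a single point, and $d(Y)>0$.
\end{proof}

By Claim~\ref{claim:good}, every point lies in a good disk.
Consequently, $f(p)$ is defined for every point $p$, the line $\ell^\star$ is defined for every line $\ell$, and
\begin{equation}\label{eq:incl}
f(Y)\subseteq Y^\star\quad\text{for every region $Y$,}\qquad f(\ell)\subseteq\ell^\star\quad\text{for every line $\ell$.}
\end{equation}

\begin{claim}\label{claim:affine}
The map $f\colon\setR^2\to\setR^2$ is affine and invertible.
\end{claim}

\begin{proof}
We first record three properties of the map $\ell\mapsto\ell^\star$.
\begin{itemize}
\item[(a)] \emph{If $\ell$ and $m$ are parallel, then so are $\ell^\star$ and $m^\star$.}
Indeed, $\ell$ and $m$ bound non-overlapping half-planes, and by~\eqref{eq:sep}, so do $\ell^\star$ and $m^\star$.
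\item[(b)] \emph{In every direction, there are two lines $\ell_1$ and $\ell_2$ with $\ell_1^\star\cap\ell_2^\star=\emptyset$.}
This is Claim~\ref{claim:line}~(2) for $X=A$.
\item[(c)] \emph{If $\ell$ and $m$ are not parallel, then neither are $\ell^\star$ and $m^\star$.}
Otherwise, take $\ell_1$ and $\ell_2$ as in (b), parallel to $\ell$.
Both meet $m$, so $\ell_1^\star$ and $\ell_2^\star$ meet $m^\star$ by~\eqref{eq:incl}.
They are also parallel to $m^\star$ by (a), so both equal $m^\star$, a contradiction.
\end{itemize}

Let $g(x)=f(x)-f(\origin)$, and let $x$ and $y$ be linearly independent.
By \eqref{eq:incl} and (a), the vectors $g(x+y)-g(y)$ and $g(x)$ are both parallel to the line $(\setR x)^\star$, and hence so is $g(x+y)-g(x)-g(y)$.
By symmetry, this vector is also parallel to $(\setR y)^\star$, so it is zero by (c).
Thus $g(x+y)=g(x)+g(y)$ if $x$ and $y$ are independent, and trivially also if one of them is zero.
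If $x$ and $y$ lie on a common line through $\origin$, take a point $z$ off this line.
Then
\[g(x+y)+g(z)=g(x+y+z)=g(x)+g(y+z)=g(x)+g(y)+g(z).\]
So $g$ is additive.
It is bounded on $A$, because $f(A)\subseteq A^\star$, and therefore it is bounded near $\origin$.
The identity $g(x)=g(nx)/n$ for positive integers $n$ now shows that $g$ is continuous, and hence linear.

Finally, suppose that $g(v)=\origin$ for some $v\neq\origin$.
Take $\ell_1$ and $\ell_2$ as in (b), not parallel to $v$.
Both meet the line $\setR v$, on which $f$ is constant, so $f(\origin)\in\ell_1^\star\cap\ell_2^\star$, a contradiction.
\end{proof}

It remains to show that $f(X)\in\calB$ for every $X\in\calA$.
We have $f(X)\subseteq X^\star$ by~\eqref{eq:incl}.
Every point $q\notin X$ lies in the interior of a half-plane $H$ disjoint from $X$.
Then $f(q)\in\inter f(H)\subseteq\inter H^\star$, so $f(q)\notin X^\star$ by~\eqref{eq:sep}.
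Since $f$ is onto, it follows that $X^\star=f(X)$.
This set is a convex disk, so it belongs to $\calB$ by Lemma~\ref{lem:limit}~(2).
Theorem~\ref{thm:affine} is proved.\qed

\section{Classifying Intersection Graphs of Homothets and Similarities}\label{sec:classify}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
An invertible affine map taking $A$ to $B$ takes $\hom A$ onto $\hom B$, so it yields $\Ghom(A)=\Ghom(B)$.
Conversely, if $\Ghom(A)\subseteq\Ghom(B)$, then by Theorem~\ref{thm:affine}, an invertible affine map takes $A$ to a homothet of $B$, and hence another one takes $A$ to $B$.
The reverse inclusion is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
A similarity transformation, with or without reflection, that takes $A$ to $B$ takes $\simi A$ onto $\simi B$, so it yields $\Gsim(A)=\Gsim(B)$.

Conversely, suppose that $\Gsim(A)=\Gsim(B)$.
Theorem~\ref{thm:affine} gives an invertible affine map $f$ that takes $\simi A$ into $\simi B$.
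Let $s_1\geq s_2>0$ be the singular values of its linear part.
The ratio $\kappa(X)=(\diam X)^2/\area X$ is invariant under similarity transformations.
Choose $X\in\simi A$ with a longest chord in a direction that $f$ stretches by the factor $s_1$.
Then
\[\kappa(B)=\kappa(f(X))=\frac{(s_1\diam X)^2}{s_1s_2\area X}=\frac{s_1}{s_2}\,\kappa(A)\geq\kappa(A).\]
Exchanging the roles of $A$ and $B$ gives $\kappa(A)\geq\kappa(B)$, so $s_1=s_2$.
Thus $f$ is a similarity transformation, possibly with reflection, and $f(A)\in\simi B$.
\end{proof}

The remaining proof is not needed for Theorems \ref{thm:hom} and~\ref{thm:sim}.

\begin{proof}[Proof of Theorem~\ref{thm:nested}]
Take $f$, $s_1$, and $s_2$ as in the previous proof.
Since the two classes differ, $s_1>s_2$.
We may assume that $f$ is linear and that the centroid of $A$ is $\origin$.
As $R$ ranges over the rotations about $\origin$, the disks $f(R(A))$ are similar to each other, have equal areas, and have centroid $\origin$.
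So they are rotations of each other about $\origin$, and the maximum and the minimum of $\norm{f(R(a))}$ over $a\in\partial A$ do not depend on $R$.

Let $\rho_1$ and $\rho_2$ be the maximum and the minimum of $\norm{a}$ over $a\in\partial A$, and let $e_1$ and $e_2$ be unit vectors that $f$ stretches by the factors $s_1$ and $s_2$.
For $a\in\partial A$, we have $s_2\rho_2\leq\norm{f(R(a))}\leq s_1\rho_1$, and the bound $s_i\rho_i$ is attained exactly when $R(a)=\pm\rho_ie_i$.
Each bound is attained for some $R$, and hence for every $R$.
Therefore, for every unit vector $u$ and each $i\in\set{1,2}$, at least one of the points $\pm\rho_iu$ lies on $\partial A$.

In particular, the closed sets $\set{u\colon\rho_1u\in\partial A}$ and $\set{u\colon-\rho_1u\in\partial A}$ cover the unit circle.
By connectedness, they share a vector $u$.
The line $\setR u$ meets $\partial A$ only in the two points $\pm\rho_1u$, so $\rho_2=\rho_1$.
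Thus $A$ is a circular disk, and $B$ is similar to the non-circular ellipse $f(A)$.
\end{proof}

\section{Open Problems}\label{sec:open}

The question from~\cite{AW} about non-smooth disks is not resolved here.
We use the smoothness of $A$ in Lemmas \ref{lem:overlap} and~\ref{lem:model}, and that of $B$ in Lemma~\ref{lem:limit}.
Does Theorem~\ref{thm:affine} hold for all convex disks?

Like the original proof, ours argues by compactness.
It would be interesting to bound the size of a smallest graph in $\Ghom(A)\setminus\Ghom(B)$ in terms of how far $A$ is from the affine images of $B$.

\end{document}
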